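\documentclass[a4paper,10pt,twoside,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, hyperref}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}

\title{The (B) property without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $t \mapsto \max_z |(e^t K + z) \cap L|$ is log-concave for arbitrary convex bodies
$K, L \subset \RR^n$, and that the uniform measure on $L$ may be replaced by any log-concave measure.
This removes the symmetry assumption from the planar theorem of Livne Bar-on and from the recent
solution of the (B) conjecture.
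We find the equality cases for uniform measures, and under symmetry we extend the (B) property to
heavy-tailed measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Banaszczyk asked (see \cite{latala}) whether the function
\begin{equation}
t \mapsto \mu(e^t K)
\label{eq:B}
\end{equation}
is log-concave when $\mu$ is the standard Gaussian measure and $K = -K$ is convex.
Cordero-Erausquin, Fradelizi and Maurey \cite{cfm} proved that it is.
The same statement for all even log-concave measures became known as the (B) conjecture.

Livne Bar-on \cite{lb} proved the conjecture for uniform measures in the plane.
Saroglou \cite{sar} derived it from the logarithmic Brunn--Minkowski conjecture of \cite{blyz},
and so settled the planar case. Further classes of measures were treated in \cite{ent, cr}.
A recent preprint of OpenAI proves the logarithmic Brunn--Minkowski inequality in every dimension, and with it:

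\begin{theorem}[\cite{oai}, using \cite{sar}]
\label{thm:even}
If $\mu$ is an even log-concave measure on $\RR^n$ and $K = -K$ is a convex body,
then \eqref{eq:B} is log-concave.
\end{theorem}

This fails without symmetry \cite{nt, lb}, unless the position of $K$ is chosen with care.
We place each dilate where its measure is largest, and write
$$ \bar\mu(K) = \sup_{z \in \RR^n} \mu(K + z) . $$
For the Gaussian measure, a (B) theorem for such maximal translates is due to Paouris and Pathak \cite{pp}.
Our main result covers every log-concave measure.

\begin{theorem}
\label{thm:main}
Let $\mu$ be a log-concave measure on $\RR^n$ and let $K$ be a convex body.
Then $t \mapsto \bar\mu(e^t K)$ is log-concave.
In particular, for any convex bodies $K, L \subset \RR^n$, the function
$$ f_{K,L}(t) = \max_{z \in \RR^n} |(e^t K + z) \cap L| $$
is log-concave.
\end{theorem}

In the setting of Theorem~\ref{thm:even} the best translation is $z = 0$, so that theorem is a special case.
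The proof also gives a form of the Gardner--Zvavitch inequality \cite{gz} that needs no symmetry.

\begin{corollary}
\label{cor:bm}
For every log-concave measure $\mu$ on $\RR^n$, convex bodies $K, L$ and $\lambda \in [0,1]$,
$$ \bar\mu\big( (1-\lambda) K + \lambda L \big)^{1/n} \ge (1-\lambda)\, \bar\mu(K)^{1/n} + \lambda\, \bar\mu(L)^{1/n} . $$
\end{corollary}

The closest earlier work is that of Liu, Sun and Xiong \cite{lsx}, who extended the method of \cite{oai}
to prove the logarithmic Brunn--Minkowski inequality for bodies with centroid at the origin.
Our analytic tools, Lemmas~\ref{lem:moment} and~\ref{lem:tensor}, come from these two papers.
The step we add is to enlarge their test vector fields by constants, which costs nothing at a maximal translate.
For uniform measures we also give a second, shorter deduction of Theorem~\ref{thm:main} from an inequality
of \cite{lsx}. It identifies the equality cases.

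\begin{theorem}
\label{thm:equality}
Let $K, L \subset \RR^n$ be convex bodies, $n \ge 2$.
The function $\log f_{K,L}$ is affine on an open interval $I$ if and only if there are convex sets $A, B$,
lying in complementary subspaces, such that for every $t \in I$ each intersection $(e^t K + z) \cap L$
of maximal volume is a translate of $e^t A + B$.
The slope is then the integer $\dim A$.
\end{theorem}

In \cite{lb} central symmetry was also replaced by dihedral symmetry, and reflection groups in $\RR^n$
were treated in \cite{bk}. Theorem~\ref{thm:main} shows exactly which symmetries suffice.

\begin{theorem}
\label{thm:groups}
For a compact group $G \subset O(n)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ fixes no non-zero vector.
\item[(ii)] \eqref{eq:B} is log-concave for all $G$-invariant log-concave $\mu$ and convex bodies $K$.
\item[(iii)] $t \mapsto |e^t K \cap L|$ is log-concave for all $G$-invariant convex bodies $K, L$
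containing the origin in their interiors.
\end{enumerate}
\end{theorem}

The implication from (i) to (iii) can also be read directly from \cite{lsx}.
Under such a symmetry, the measure need not be log-concave.
The next result appears to be new even for $G = \{\pm I\}$.

\begin{theorem}
\label{thm:heavy}
Let $G \subset O(n)$ be a compact group that fixes no non-zero vector, and let $K$ be a $G$-invariant convex body.
Then \eqref{eq:B} is log-concave in each of the following cases.
\begin{enumerate}
\item[(a)] $d\mu = \psi^{-p} dx$, where $p \ge n+1$ and $\psi : \RR^n \to (0,\infty]$ is convex,
lower semicontinuous and $G$-invariant.
\item[(b)] $d\mu = g(\|x\|_L) dx$, where $L$ is a $G$-invariant convex body,
$g : [0,\infty) \to [0,\infty)$ is non-increasing, and $t \mapsto \mu(e^t L)$ is log-concave.
\end{enumerate}
The last condition holds for $g = \chi^{-p}$ whenever $\chi : [0,\infty) \to (0,\infty)$ is convex and
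non-decreasing and $p \ge n$. For each $0 < p < n$ it fails for some such $\chi$.
\end{theorem}

Case (a) consists of the $s$-concave measures of Borell \cite{borell} with $s \ge -1$.
Case (b) says that for a density with homothetic level sets, one body is enough to test the (B) property.
It contains the statement on dilations in \cite{cr}, and it explains why the quasi-concave counterexample
of \cite{lb} could be found with $K = L$.

\subsection*{Examples and open questions}

The maximal translate cannot be replaced by the one that aligns the centroids.
Both of the planar bodies
$$ K = [-1,1] \times [-\tfrac32, \tfrac32], \qquad L = \conv\{ (-12,-1), (12,-1), (0,2) \} $$
have centroid $0$. Near $t = 0$ we have $|e^t K \cap L| = 2e^t + 3e^{2t}$, which is strictly log-convex.

One may hope that $t \mapsto \bar\mu(e^t K)$ is log-concave for every density $\psi^{-n}$ with $\psi$ convex.
This is Borell's whole class of convex measures, and by Theorem~\ref{thm:heavy} the exponent $n$ could not be lowered.
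We do not prove this statement. Beyond log-concave measures our argument needs a symmetry group,
and for $n \le p < n+1$ it also needs homothetic level sets.

\subsection*{Notation}

A convex body is a compact convex set with non-empty interior.
Its volume, support function, gauge and surface area measure are $|K|$, $h_K$, $\|\cdot\|_K$ and $S_K$.
A log-concave measure is a finite non-zero measure with a log-concave density.
Log-concave functions are taken upper semicontinuous.
We often use Pr\'ekopa's theorem \cite{prekopa}, that marginals of log-concave functions are log-concave.
Repeated indices of coordinates are summed.

\section{Main result}
\label{sec:main}

We prove Theorem~\ref{thm:main} in a form that allows several dilations and one more parameter.

\begin{proposition}
\label{prop:general}
Let $f_1, \ldots, f_N$ be log-concave functions on $\RR^n \times \RR$, with $N \ge 2$. If
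$$ \Phi(t_1, \ldots, t_N, s) = \sup_{z_1, \ldots, z_N \in \RR^n}
\int_{\RR^n} \prod_{i=1}^N f_i\big( e^{-t_i}(x - z_i), s \big) \, dx $$
is finite, then it is log-concave on $\RR^N \times \RR$.
\end{proposition}

Theorem~\ref{thm:main} is the case where $N = 2$, $f_1 = \mathbf{1}_K$, $f_2$ is the density of $\mu$, and $t_2 = 0$.
A common translation of the $z_i$ does not change the integral, so we may fix $z_N = 0$.

Call $f = e^{-U}$ \emph{regular} if $U$ is smooth on $\RR^{n+1}$, each of its derivatives of order at least two
is bounded, and its Hessian is at least $\varepsilon I$ for some $\varepsilon > 0$.

\begin{claim}
It suffices to prove Proposition~\ref{prop:general} for regular functions.
\end{claim}

\begin{proof}
By monotone convergence we may assume that each $f_i = e^{-U_i}$ has non-empty compact support,
and after normalizing, that $U_i \ge 0$. The convex functions
$$ U_{i,k}(w) = \inf_{w'} \big( U_i(w') + k |w - w'|^2 \big) $$
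increase to $U_i$, have Hessian at most $2kI$, and dominate the squared distance to the support of $f_i$.
Convolve $U_{i,k}$ with a smooth even probability density supported in the ball of radius $1/k$, and add $|w|^2/k$.
The result defines a regular function, and it lies between $U_{i,k}$ and $U_{i,k} + (1 + |w|^2)/k$.
Let $\Phi_k$ be the corresponding supremum, and fix its arguments.

Fatou's lemma gives $\liminf \Phi_k \ge \Phi$.
For the other direction, $\Phi_k \le \max_z I_k(z)$, where $I_k(z)$ is the integral formed with the functions
$e^{-U_{i,k}}$ and $z_N = 0$. The $I_k$ are continuous, vanish at infinity, and decrease to the integral $I(z)$
formed with the $f_i$. For $a > 0$ the sets $\{ I_k \ge a \}$ are nested and compact, so
$\max I_k \to \sup I = \Phi$. Hence $\Phi_k \to \Phi$ pointwise, and log-concavity passes to the limit.
\end{proof}

\subsection*{Reduction to a variance inequality}

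Let the $f_i$ be regular. The integral is then smooth in all of its parameters.
With $z_N = 0$, the logarithm of the integrand is uniformly concave in $(x, z_1, \ldots, z_{N-1})$.
By Pr\'ekopa's theorem the logarithm of the integral is uniformly concave in $(z_1, \ldots, z_{N-1})$.
So the maximizer is unique, and by the implicit function theorem it depends smoothly on $(t,s)$.

Restrict $\Phi$ to a line $\sigma \mapsto (t_1 - b_1 \sigma, \ldots, t_N - b_N \sigma, s + \eta \sigma)$,
and let $z_i(\sigma)$ be the maximizers. We must show that $(\log \Phi)'' \le 0$ at $\sigma = 0$.
Let $\nu$ be the probability measure proportional to the integrand at $\sigma = 0$, and write $\EE$ and $\Var$
for its mean and variance. After translating $x$ and all the $z_i(\sigma)$ by one vector, we have $\EE x = 0$. Put
$$ V_i(x, \sigma) = -\log f_i\big( e^{-t_i}(x - z_i(0)), s + \eta\sigma \big),
\qquad w_i(\sigma) = z_i(0) - e^{b_i \sigma} z_i(\sigma) . $$
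Then $V_i$ is convex in $(x,\sigma)$, $w_i(0) = 0$, and along the line
$$ \Phi = \int \exp\Big( -\sum_i V_i\big( e^{b_i \sigma} x + w_i(\sigma), \sigma \big) \Big) dx . $$
The density of $\nu$ is proportional to $e^{-V}$, where $V(x) = \sum_i V_i(x,0)$.

We write $\nabla$ and $D^2$ for derivatives in $x$, and $d$ and $d^2$ for differentials in $(x,\sigma)$,
all taken at $\sigma = 0$. Each $z_i(0)$ is a critical point of the integral, which means that
\begin{equation}
\EE \nabla V_i = 0 \qquad (1 \le i \le N) .
\label{eq:critical}
\end{equation}
Let $Y_i = (b_i x + w_i'(0), 1) \in \RR^{n+1}$ and $F = \sum_i dV_i(Y_i)$.
Differentiate twice. The terms containing $w_i''(0)$ vanish by \eqref{eq:critical}, and we get
$(\log \Phi)''(0) = \Var F - R$, where
$$ R = \sum_i \EE \big[ d^2 V_i(Y_i, Y_i) + b_i^2 \, x \cdot \nabla V_i \big] . $$
Proposition~\ref{prop:general} is therefore reduced to the inequality
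\begin{equation}
\Var F \le R .
\label{eq:variance}
\end{equation}

\subsection*{Moment coordinates}

For a vector field $X$ let $\delta X = \nabla V \cdot X - \operatorname{div} X$, so that
$\EE[\phi \, \delta X] = \EE[\nabla \phi \cdot X]$. On matrix fields $\delta$ acts row by row.
We quote the following lemma. Its first part rests on the theory of moment measures \cite{bb, cek, klartag},
and both parts appear for even $V$ in \cite{oai}.

\begin{lemma}[\cite{lsx}, Lemmas 3.1 and 3.2]
\label{lem:moment}
Let $V$ be smooth with $D^2 V \ge \varepsilon I$, and suppose that the probability measure
$\nu$ proportional to $e^{-V} dx$ has mean zero.
\begin{enumerate}
\item[(i)] There is a smooth convex function $\varphi(y)$ on $\RR^n$ whose gradient $y \mapsto x$ is a
diffeomorphism of $\RR^n$ carrying $e^{-\varphi} dy$ to $\nu$.
Its Hessian $\tau$ satisfies $0 < \tau \le (4/\varepsilon) I$ and
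$\log \det \tau = V(x) - \varphi(y) + \mathrm{const}$.
\item[(ii)] Regard $\tau$ as a function of $x$, and let $Af = x \cdot \nabla f - \tr(\tau D^2 f)$.
The functions $A(A-1)f$ with $f \in C_c^\infty(\RR^n)$ are dense in the orthogonal complement of the
affine functions in $L^2(\nu)$.
\end{enumerate}
\end{lemma}

Let $\partial_k = \partial / \partial y_k = \tau_{kl} \, \partial / \partial x_l$.
Its adjoint is $\partial_k^* = x_k - \partial_k$, and
$\partial_j \partial_k^* = \partial_k^* \partial_j + \tau_{jk}$.
Taking adjoints in the chain rule gives $\delta(\tau Z) = \partial_k^* Z_k$ for every vector field $Z$.
In particular $\delta \tau = x$, which is Fathi's Stein identity \cite{fathi}, and
$Af = \delta(\tau \nabla f) = \partial_k^* f_{x_k}$.

The next estimate is the central one of \cite{oai}, and is used without symmetry in \cite{lsx}.
We include the computation so that the argument can be checked here.

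\begin{lemma}
\label{lem:tensor}
For $f \in C_c^\infty(\RR^n)$ let $H = D^2 f$, $W = \tau H \tau$ and $X = \delta W$.
Then $\delta X = A(A-1)f$, and, with $DX$ the Jacobian matrix in $x$,
$$ \EE \tr( D^2 V \, W \tau^{-1} W ) \le \EE \tr\big( (DX)^2 \big) . $$
\end{lemma}

\begin{proof}
The commutation rule gives
$$ X_a = \partial_k^*(\tau_{ai} H_{ik}) = \partial_k^* \partial_a f_{x_k} = \partial_a (Af - f) . $$
Thus $X = \tau \nabla (A-1) f$, which proves the first statement.
Moreover $Q_{ab} = \partial_b X_a$ is symmetric, and $DX = Q \tau^{-1}$. Define
$$ C_{abc} = \partial_a \tau_{bc}, \qquad
T_{abc} = \tau_{ai} \tau_{bj} \tau_{ck} f_{x_i x_j x_k}, \qquad
S_{abc} = \tau_{ai} H_{ij} C_{jbc}, \qquad S'_{abc} = S_{bac} . $$
The tensors $C$ and $T$ are fully symmetric.
Inner products of tensors are taken by contracting each index with $\tau^{-1} = (\tau^{jk})$,
so that $\tr((DX)^2) = |Q|^2$.
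The pointwise identities below are invariant under linear changes of $y$,
and are easiest to check at a point where $\tau = I$.

For compactly supported fields $P$ and $Z$, the commutation rule gives
$$ \EE[ \partial_k^* P_k \, \partial_j^* Z_j ] = \EE[ \partial_j P_k \, \partial_k Z_j + \tau_{jk} P_k Z_j ] . $$
Therefore
\begin{align}
\EE \langle Q, W \rangle = \EE[ \partial_j X_a \, H_{aj} ]
& = \EE[ \partial_k^*(\tau_{ai} H_{ik}) \, \partial_j^* H_{aj} ] \notag \\
& = \EE\big[ \langle S, T \rangle + |T|^2 + |W|^2 \big] . \label{eq:QW}
\end{align}

Next we use the equation for $\log \det \tau$.
One derivative gives $\tau^{jk} C_{jka} = V_{x_l} \tau_{la} - x_a$, from which
$A = -\tau^{jk} \partial_j \partial_k + V_{x_j} \partial_j$. A second derivative gives
$$ (\tau \, D^2 V \, \tau)_{ab} = \tau_{ab} - \tau^{jp} \tau^{kq} C_{jka} C_{pqb} - A \tau_{ab} . $$
Multiply by $(H \tau H)_{ab}$ and integrate. The first two terms on the right give $\EE[|W|^2 - |S|^2]$. For the third,
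$$ \EE[ A\tau_{ab} \, (H \tau H)_{ab} ] = \EE[ \tau^{jk} C_{jab} \, \partial_k (H \tau H)_{ab} ]
= \EE[ 2 \langle S, T \rangle + \langle S, S' \rangle ] . $$
Hence
\begin{equation}
\EE \tr( D^2 V \, W \tau^{-1} W ) = \EE\big[ |W|^2 - |S|^2 - 2 \langle S, T \rangle - \langle S, S' \rangle \big] .
\label{eq:VW}
\end{equation}
Write $|Q|^2 = |Q - W|^2 + 2 \langle Q, W \rangle - |W|^2$. By \eqref{eq:QW} and \eqref{eq:VW},
$$ \EE |Q|^2 - \EE \tr( D^2 V \, W \tau^{-1} W )
= \EE\Big[ |Q - W|^2 + 2 \big| T + \tfrac12 (S + S') \big|^2 \Big] \ge 0 . \qedhere $$
\end{proof}

\subsection*{Proof of the variance inequality}

All integrands below grow at most polynomially, and $\nu$ has Gaussian tails, so we may integrate by parts freely.
Take $f$ and $W$ as in Lemma~\ref{lem:tensor}, take any $c \in \RR^n$, and set
$$ X = \delta W + c, \qquad u = \delta X = A(A-1)f + c \cdot \nabla V . $$
These functions $u$ are dense among the functions of mean zero in $L^2(\nu)$.
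Indeed, $\EE[c \cdot \nabla V] = 0$ and $\EE[(c \cdot \nabla V) \, x] = c$.
So if $\EE u_0 = 0$ and $c = \EE[u_0 x]$, then $u_0 - c \cdot \nabla V$ is orthogonal to the affine functions,
and Lemma~\ref{lem:moment} applies.

Two integrations by parts give $\EE u^2 = \EE[ D^2 V(X,X) + \tr((DX)^2) ]$.
The constant $c$ does not affect $DX$, so Lemma~\ref{lem:tensor} yields
\begin{equation}
\EE\big[ D^2 V(X,X) + \tr( D^2 V \, W \tau^{-1} W ) \big] \le \EE u^2 .
\label{eq:energy}
\end{equation}
On the other hand,
\begin{align*}
\EE[Fu] = \EE[ \nabla F \cdot X ]
& = \sum_i \EE\big[ d^2 V_i\big( Y_i, (X,0) \big) + b_i \nabla V_i \cdot (\delta W + c) \big] \\
& = \sum_i \EE\big[ d^2 V_i\big( Y_i, (X,0) \big) + b_i \tr( D^2 V_i \, W ) \big] .
\end{align*}
Here the terms $b_i \, \EE \nabla V_i \cdot c$ vanished by \eqref{eq:critical}.
This is the point at which the choice of the maximal translate matters.

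Since $V_i$ is convex, we have the pointwise bounds
\begin{align*}
d^2 V_i\big( Y_i, (X,0) \big)^2 & \le d^2 V_i(Y_i, Y_i) \cdot D^2 V_i(X,X), \\
\tr( D^2 V_i \, W )^2 & \le \tr( D^2 V_i \, \tau ) \cdot \tr( D^2 V_i \, W \tau^{-1} W ) .
\end{align*}
Also $\EE \tr( D^2 V_i \, \tau ) = \EE[ x \cdot \nabla V_i ]$, because $\delta \tau = x$. In particular $R \ge 0$.
Apply the Cauchy--Schwarz inequality to the sum and the integral together, and use
$\sum_i D^2 V_i = D^2 V$ and \eqref{eq:energy}. This gives
$$ \big( \EE[Fu] \big)^2 \le R \cdot \EE u^2 . $$
By density we may take $u = F - \EE F$, and \eqref{eq:variance} follows.
This proves Proposition~\ref{prop:general} and Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:bm}]
We adapt an argument of \cite{lmnz}. First,
\begin{equation}
\bar\mu(rM) \le r^n \bar\mu(M)
\label{eq:scaling}
\end{equation}
for $r \ge 1$ and every convex body $M$.
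To see this, contract a translate of $rM$ by the factor $1/r$ towards a point where the density is largest on it.
The density does not decrease along this contraction.

Let $0 < \lambda < 1$, $\alpha = \bar\mu(K)^{1/n}$, $\beta = \bar\mu(L)^{1/n}$ and
$\gamma = (1-\lambda)\alpha + \lambda\beta$. Put $a = \alpha/\gamma$, $b = \beta/\gamma$, and
$M_s = \frac{1-s}{a} K + \frac{s}{b} L$ for $s \in [0,1]$.
The set $\{ (x,s) : x \in M_s \}$ is convex, so $\bar\mu(e^t M_s)$ is log-concave in $(t,s)$ by
Proposition~\ref{prop:general}.
For $s = \lambda b$ we have $1 - s = (1-\lambda) a$ and $M_s = (1-\lambda) K + \lambda L$.
The number $r = a^{1-s} b^s$ is at least $1$, since $1/r \le \frac{1-s}{a} + \frac{s}{b} = 1$.
Comparing with the points $(\log a, 0)$ and $(\log b, 1)$, and using \eqref{eq:scaling},
$$ r \, \bar\mu(M_s)^{1/n} \ge \bar\mu(r M_s)^{1/n} \ge \alpha^{1-s} \beta^s = r \gamma . \qedhere $$
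\end{proof}

\section{The equality case}
\label{sec:equality}

This section proves Theorem~\ref{thm:equality}. We use the following result.

\begin{theorem*}[\cite{lsx}, Theorem 1.2]
If $n \ge 2$ and $P, P' \subset \RR^n$ are convex bodies with centroid $0$, then
\begin{equation}
\log \frac{|P'|}{|P|} \le \frac{1}{|P|} \int_{S^{n-1}} \log \frac{h_{P'}}{h_P} \; h_P \, dS_P .
\label{eq:logmink}
\end{equation}
Equality holds exactly when $P = P_1 + \dots + P_r$ and $P' = a_1 P_1 + \dots + a_r P_r$,
where $a_i > 0$ and the $P_i$ are centered convex bodies in non-zero complementary subspaces.
\end{theorem*}

The ``if'' part of Theorem~\ref{thm:equality} is clear.
For the converse, dilate and translate $K$ so that $0 \in I$ and $P = K \cap L$ has volume $f_{K,L}(0)$.
Then translate both bodies so that $P$ has centroid $0$, and write $S = S_P$.
The body $P$ is the Wulff shape of $\min(h_K, h_L)$, that is, the largest convex body whose support function
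lies below this minimum. Hence $h_P = \min(h_K, h_L)$ almost everywhere with respect to $S$
\cite[Section 7.5]{schneider}.

\begin{lemma}
There is a measurable $\theta : S^{n-1} \to [0,1]$, equal to $1$ where $h_K < h_L$ and to $0$ where $h_K > h_L$,
such that $\int \theta(u) \, u \, dS(u) = 0$.
\end{lemma}

\begin{proof}
As $\theta$ ranges over the functions with these prescribed values, the integrals fill a compact convex set.
If it misses $0$, there is a vector $v$ with $\min_\theta \int \theta \, u \cdot v \, dS > 0$.
This minimum is the right derivative at $0$ of
$\varepsilon \mapsto \int \min(h_K + \varepsilon u \cdot v, h_L) \, dS$.
So for some $z$, the function $\zeta = \min(h_K + u \cdot z, h_L) - h_P$ has $\int \zeta \, dS > 0$.
By Aleksandrov's variational formula \cite[Section 7.5]{schneider}, this integral is the derivative at $\eta = 0$
of the volume of the Wulff shape of $h_P + \eta \zeta$.
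For small $\eta > 0$ that shape lies in $(K + \eta z) \cap L$, contradicting the maximality of $P$.
\end{proof}

Since $\int u \, dS = 0$, we also have $\int (1-\theta) u \, dS = 0$.
Fix any $t$, and let $P' = \big( (e^t K + z) \cap L \big) - q$ be a maximal intersection, translated to have centroid $0$.
Almost everywhere,
\begin{align*}
h_{P'} & \le e^t h_P + u \cdot (z - q) && \text{where } \theta > 0, \\
h_{P'} & \le h_P - u \cdot q && \text{where } \theta < 1 .
\end{align*}
The ratio $\rho = h_{P'} / h_P$ satisfies
\begin{equation}
\log \rho \le \theta \, ( t + e^{-t} \rho - 1 ) + (1 - \theta)(\rho - 1) .
\label{eq:tangent}
\end{equation}
Integrate against $h_P \, dS$ and insert the two bounds on $h_{P'}$.
The terms linear in $u$ vanish, and \eqref{eq:logmink} gives
$$ \log f_{K,L}(t) \le \log f_{K,L}(0) + kt, \qquad k = \frac{1}{|P|} \int \theta \, h_P \, dS . $$
So $\log f_{K,L}$ has a supporting line at $0$.
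This much uses no assumption on $I$, and it reproves Theorem~\ref{thm:main} for uniform measures.

If $\log f_{K,L}$ is affine on $I$, it agrees there with this line.
For $t \in I$ we then have equality in \eqref{eq:logmink}, and almost everywhere in \eqref{eq:tangent}.
The latter means that $\rho = e^t$ where $\theta > 0$, and $\rho = 1$ where $\theta < 1$.
The former gives $P = \sum P_i$ and $P' = \sum a_i P_i$.

Let $E_i$ be the orthogonal complement of $\sum_{j \ne i} P_j$.
The support of $S$ lies in $\bigcup E_i$, its part in $E_i$ spans $E_i$, and $\rho = a_i$ on that part.
Hence every $a_i$ is $e^t$ or $1$. For $t = 0$ this gives $P' = P$.
For $t \ne 0$ we group the summands, and get $P = A + B$ and $P' = e^t A + B$.
The spans of $A$ and $B$ are the orthogonal complements of the supports of $(1-\theta) \, dS$ and $\theta \, dS$,
respectively. Therefore $A$ and $B$ depend neither on $t$ nor on the choice of $P'$. \qed

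\section{Symmetry groups}
\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Assume (i). The average of an orbit of $G$ is a fixed vector, so the convex hull of every orbit contains $0$.
It follows that a $G$-invariant log-concave function is largest at $0$.
If $\mu$ and $K$ are invariant, then $z \mapsto \mu(e^t K + z)$ is such a function, by Pr\'ekopa's theorem.
Thus $\mu(e^t K) = \bar\mu(e^t K)$, and (ii) follows from Theorem~\ref{thm:main}.
Statement (iii) is a special case of (ii).

If (i) fails, choose coordinates so that $G$ fixes $e_n$, and let $D$ be the unit ball of $e_n^\perp$.
The cylinders $K = D \times [-1,1]$ and $L = 2D \times [-\frac12, 2]$ are invariant.
Near $t = 0$ the volume $|e^t K \cap L|$ is a multiple of $e^{(n-1)t}(e^t + \frac12)$.
This is strictly log-convex, so (iii) fails.
\end{proof}

\section{Heavy tails}
\label{sec:heavy}

This section proves Theorem~\ref{thm:heavy}.
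The centroid of an invariant body is fixed by $G$, so $K$ and $L$ contain $0$ in their interiors.

\subsection*{Convex measures}

For (a) we use the standard passage to the cone over $K$, as in \cite{ball}.
The function $s \psi(y/s)$ is convex on $\RR^n \times (0,\infty)$. Put
$$ \Psi(a, s) = \int_{e^a K} e^{-s \psi(y/s)} \, dy . $$
As in Section~\ref{sec:groups}, translating $e^a K$ cannot increase this integral.
Proposition~\ref{prop:general}, applied on each half-space $s \ge s_0 > 0$, shows that $\Psi$ is log-concave
on $\RR \times (0,\infty)$.
It is also non-decreasing in $a$, and $t + \log s$ is concave.
Hence $\Psi(t + \log s, s)$ is log-concave in $(t,s)$.
Now $\Gamma(p) \psi^{-p} = \int_0^\infty s^{p-1} e^{-s\psi} ds$, and the substitution $y = sx$ gives
$$ \Gamma(p) \, \mu(e^t K) = \int_0^\infty s^{p-n-1} \, \Psi(t + \log s, s) \, ds . $$
For $p \ge n+1$ the integrand is log-concave in $(t,s)$, and Pr\'ekopa's theorem proves (a). \qed

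\subsection*{Homothetic level sets}

Let $m(t) = \min(1, e^{nt})$. Part (b) rests on the following one-dimensional fact.
It is an analogue of the theorem of Barlow, Marshall and Proschan \cite{bmp} that an increasing hazard rate
is preserved by convolution.

\begin{lemma}
\label{lem:convolution}
Let $\lambda$ be a non-zero positive measure on $\RR$ with $\int (1 + e^{-nu}) \, d\lambda(u) < \infty$.
Let $J$ be a log-concave function such that $J/m$ lies between two positive constants.
If $m * \lambda$ is log-concave, then so is $J * \lambda$.
\end{lemma}

\begin{proof}
Convolving $J$ and $\lambda$ with a narrow Gaussian preserves the hypotheses, and the conclusion passes to the limit.
So we may assume that $J$ and $H = m * \lambda$ are real analytic, with bounded derivatives.
Both are log-concave and comparable to $m$, so their logarithmic derivatives decrease strictly from $n$ to $0$.
Since $n m' - m''$ is $n$ times the Dirac mass at $0$, the density of $\lambda$ is $(nH' - H'')/n$.

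Let $F = J * \lambda$, fix $t$, and put
$$ h(u) = \frac{H'}{H}(u), \qquad k(u) = \frac{J'}{J}(t - u), \qquad \Lambda(u) = H(u) J(t-u) . $$
Then $h' \le 0 \le k'$ and $\Lambda' = (h - k)\Lambda$, and $\Lambda$ vanishes at $\pm\infty$.
The functions $h$ and $k$ cross at a single point $u_0$.
Let $\kappa$ be their common value there, so that $\kappa$ lies between $h(u)$ and $k(u)$ for every $u$.
Differentiating under the integral sign,
\begin{equation}
n \, (F'' - 2\kappa F' + \kappa^2 F)(t) = \int \Lambda \, \big( h(n-h) - h' \big) \big( (k - \kappa)^2 - k' \big) \, du .
\label{eq:second}
\end{equation}
For $u \ne u_0$ define
$$ Z = \frac{h(n-h)(k-\kappa)^2}{h-k}, \qquad r = \frac{\kappa - k}{h - k} \in [0,1] . $$
Then $Z$ is bounded and tends to $0$ at $u_0$. As a function of $h$ and $k$ it satisfies
\begin{align*}
\frac{\partial Z}{\partial h} & = -(k-\kappa)^2 \Big( 1 + \frac{k(n-k)}{(h-k)^2} \Big) \le -(k-\kappa)^2, \\
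\frac{\partial Z}{\partial k} & = -h(n-h)(2r - r^2) \ge -h(n-h) .
\end{align*}
Consequently
$$ (\Lambda Z)' \ge \Lambda \big[ h(n-h)(k-\kappa)^2 - (k-\kappa)^2 h' - h(n-h) k' \big] . $$
The integrand in \eqref{eq:second} equals this right-hand side plus $\Lambda h' k' \le 0$.
Integrating on each side of $u_0$ shows that \eqref{eq:second} is non-positive.
Hence $F F'' \le 2\kappa F F' - \kappa^2 F^2 \le (F')^2$ at $t$.
\end{proof}

To prove (b), we may assume that $\mu \ne 0$ and that $g$ has bounded support.
Indeed, cutting $g$ off at $e^T$ replaces $\mu(e^t L)$ by $\mu(e^{\min(t,T)} L)$, which is still log-concave,
and we can let $T \to \infty$ at the end.
Write $g(r) = \beta([\log r, \infty))$ for almost every $r$, where $\beta$ is a finite measure whose support
is bounded above. Put $d\lambda = e^{nu} d\beta(u)$ and $J(t) = |e^t K \cap L|$. Then
$$ \mu(e^t K) = \int |e^t K \cap e^u L| \, d\beta(u) = (J * \lambda)(t), \qquad \mu(e^t L) = |L| \, (m * \lambda)(t) . $$
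The function $J$ is log-concave by Theorem~\ref{thm:groups}, and it is comparable to $m$.
Lemma~\ref{lem:convolution} proves (b).

It remains to examine $g = \chi^{-p}$. In this case
$$ H(t) := \mu(e^t L) = n |L| \int_{-\infty}^t \omega(u) \, du, \qquad \omega(u) = e^{nu} \chi(e^u)^{-p} . $$
Let $p \ge n$. The function $r \chi'(r) - \chi(r)$, formed with the right derivative, is non-decreasing.
On the initial interval where it is negative, $\chi$ is a supremum of functions $a + br$ with $a, b \ge 0$.
There $\omega$ is log-concave, and hence so is $H$.
Beyond that interval $\chi(r)/r$ is non-decreasing, so $\omega$ is non-increasing and $H$ is concave.
Since $H$ is continuously differentiable, it is log-concave on $\RR$.

Finally let $0 < p < n$, and take $\chi(r) = \max(1, a(r-1) + 1)$ with $a > 0$.
Fix $r = e^t > 1$ such that $pr/(r-1) < n$. For every $a$,
$$ \frac{H''(t)}{H'(t)} \ge n - \frac{pr}{r-1} > 0, \qquad \frac{H'(t)}{H(t)} \le n r^n \chi(r)^{-p} . $$
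The last bound tends to $0$ as $a \to \infty$. So for large $a$ the function $H$ is not log-concave at $t$. \qed

\begin{thebibliography}{99}

\bibitem{ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\RR^n$},
Studia Math. 88 (1988).

\bibitem{bmp} R. E. Barlow, A. W. Marshall and F. Proschan, \emph{Properties of probability distributions with
monotone hazard rate}, Ann. Math. Statist. 34 (1963).

\bibitem{bb} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on
toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem{borell} C. Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975).

\bibitem{bk} K. J. B\"or\"oczky and P. Kalantzopoulos, \emph{Log-Brunn--Minkowski inequality under symmetry},
Trans. Amer. Math. Soc. 375 (2022).

\bibitem{blyz} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn--Minkowski inequality},
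Adv. Math. 231 (2012).

\bibitem{cfm} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure
of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004).

\bibitem{cek} D. Cordero-Erausquin and B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015).

\bibitem{cr} D. Cordero-Erausquin and L. Rotem, \emph{Improved log-concavity for rotationally invariant measures
of symmetric convex sets}, Ann. Probab. 51 (2023).

\bibitem{ent} A. Eskenazis, P. Nayar and T. Tkocz, \emph{Gaussian mixtures: entropy and geometric inequalities},
Ann. Probab. 46 (2018).

\bibitem{fathi} M. Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019).

\bibitem{gz} R. J. Gardner and A. Zvavitch, \emph{Gaussian Brunn--Minkowski inequalities},
Trans. Amer. Math. Soc. 362 (2010).

\bibitem{klartag} B. Klartag, \emph{Logarithmically-concave moment measures I}, arXiv:1309.2767.

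\bibitem{latala} R. Lata{\l}a, \emph{On some inequalities for Gaussian measures},
Proceedings of the ICM, Beijing 2002, Vol. II.

\bibitem{lsx} Y. Liu, Q. Sun and G. Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality},
arXiv:2610.10152 (2026).

\bibitem{lb} A. Livne Bar-on, \emph{The (B) conjecture for uniform measures in the plane},
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{lmnz} G. Livshyts, A. Marsiglietti, P. Nayar and A. Zvavitch, \emph{On the Brunn--Minkowski inequality for
general measures with applications to new isoperimetric-type inequalities}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{nt} P. Nayar and T. Tkocz, \emph{A note on a Brunn--Minkowski inequality for the Gaussian measure},
Proc. Amer. Math. Soc. 141 (2013).

\bibitem{oai} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026,
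\url{https://github.com/openai/math}.

\bibitem{pp} G. Paouris and R. Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies},
arXiv:2607.29522 (2026).

\bibitem{prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) 34 (1973).

\bibitem{sar} C. Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika 62 (2016).

\bibitem{schneider} R. Schneider, \emph{Convex Bodies: the Brunn--Minkowski Theory}, second edition,
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
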